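\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Ga}{\operatorname{Gamma}}

\title{Exact rates of convergence for ratios of partition functions\\ of the log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgiou, Rassoul-Agha, Sepp\"al\"ainen and Yilmaz proved that ratios of point-to-point partition functions of the log-gamma polymer converge when the endpoint recedes in a fixed direction. We determine the size of the error. For an endpoint at distance $N$ along the ray, $N^{-1/3}$ times the logarithm of the absolute error converges in law to a functional of the top two Airy lines and an independent Brownian motion. Every moment of the error is asymptotic to a constant times $N^{-1/3}$. A single formula gives the tail of the error uniformly between these two scales, and it extends to endpoints that approach the ray arbitrarily slowly. We also find the almost sure rate, in the form of an integral test and a law of the iterated logarithm. The proofs use integration by parts along a deformation of the environment that rescales the error.
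\end{abstract}

\section{Introduction}

The first step of a directed polymer is governed by the ratio of two partition functions with neighboring initial points and a common endpoint. For the log-gamma polymer of \cite{Sep}, Theorem 4.1 of \cite{GRSY} states that these ratios converge almost surely as the endpoint recedes in a fixed direction, and that their logarithms converge in every $L^p$. The limits define the Busemann functions and the semi-infinite polymer measures. That theorem gives no rate.

We find the rate in each of these modes of convergence. Let $E_N$ be the difference between the ratio and its limit when the endpoint lies at distance $N$ along the ray.
\begin{enumerate}
\item[(i)] The typical error is stretched exponentially small: $-N^{-1/3}\log|E_N|$ converges in law to a positive random variable, which we express through the Airy line ensemble.
\item[(ii)] The moments are far larger, because the error is of order one with probability of order $N^{-1/3}$. For every $p>0$ we have $\EE|E_N|^p\sim c\,\Gamma(p)N^{-1/3}$, with $c$ independent of $p$. There is a similar formula for the logarithms of the ratios.
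\item[(iii)] Almost surely $|E_N|=\exp(-N^{1/3+o(1)})$. An integral test decides exactly which upper bounds hold eventually, and the smallest errors obey a law of the iterated logarithm.
\end{enumerate}
We also prove (i) and (ii), with the appropriate scale, for all sequences of endpoints allowed in \cite{GRSY}.

The limit theorem was extended to general weights, under regularity assumptions on the free energy, in \cite{JR}. The joint law of the limits in different directions was found in \cite{BFS}. The closest quantitative results for this polymer are the comparison of free energy increments with random walks in \cite{BSS}, and the coalescence and total variation bounds for semi-infinite polymers in \cite{RSS}. For exponential last-passage percolation, upper bounds on the discrepancy between increments and their limits appear in \cite{BBS,EJS}. We are not aware of an earlier limit law, moment asymptotics or sharp almost sure rate for the error. A contrast like the one between (i) and (ii) was derived in the physics literature by De Luca and Le Doussal \cite{DL}, for the probability that two continuum polymers do not cross.

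Our starting point is that the error is a weighted sum of the interaction energies between the top two curves of the log-gamma line ensemble. The Gibbs property of this ensemble comes from the geometric RSK correspondence \cite{COSZ,OSZ,BCD2}, and we derive the form we need directly. Raising the top curve by $s$ on a window of width $N^{2/3}$ multiplies the error, up to a truncation, by $e^{-s}$. Integration by parts in $s$, with test functions chosen as in Stein's method, then relates errors of order one to errors of order $e^{-aN^{1/3}}$. The latter are visible in the Airy limit.

The results are specific to gamma weights. The constant in (ii) is identified as the density at zero of the limit law in (i), but not in closed form. The constant in the law of the iterated logarithm is shown to be positive and finite, but is not computed.

\subsection*{Organization of the paper}
\begin{description}
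\item[Section \ref{s:lg}.] The model, the results we cite, and a formula for the limit of the ratios.
\item[Section \ref{s:main}.] Statements of the two main theorems.
\item[Section \ref{s:flow}.] The deformation of the environment, and upper bounds on the error.
\item[Section \ref{s:law}.] Distribution and moments of the error.
\item[Section \ref{s:as}.] Almost sure behavior of the error.
\item[Appendix.] Transversal fluctuations and two moment bounds.
\end{description}

\subsection*{Notation and conventions}
Paths in $\ZZ_+^2$ take steps $e_1=(1,0)$ and $e_2=(0,1)$, and $X_k$ is the position after $k$ steps. Row $n$ is $\ZZ_+\times\{n\}$. The $\Ga(\mu)$ density is $u^{\mu-1}e^{-u}/\Gamma(\mu)$. We write $\Psi_k=(\log\Gamma)^{(k+1)}$ and
\[
\Gamma_0(t)=\int_t^\infty e^{-u}\,\frac{du}{u},
\]
so that $\Gamma_0(t)=\log(1/t)+O(1)$ as $t\searrow0$. Expectation over the weights is $\EE$, and $\EE[V;A]=\EE[V\mathbf 1_A]$. The relation $a\sim b$ means $a/b\to1$. Positive constants $c,C$ may change from line to line.

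\section{The log-gamma polymer}\label{s:lg}

\subsection{Ratios and their limits}
Fix $0<\rho<\infty$ and let $\{w_x\}_{x\in\ZZ_+^2}$ be i.i.d.\ $\Ga(\rho)$. Define
\[
Z_{u,v}=\sum_{x_\cdot:\,u\to v}\ \prod_{k=0}^{|v-u|_1-1}w_{x_k}^{-1},\qquad
\eta_{x,v}=\frac{Z_{x,v}}{Z_{x-e_1,v}},\qquad \zeta_{x,v}=\frac{Z_{x,v}}{Z_{x-e_2,v}} .
\]
Let $Q_{u,v}$ be the probability measure on paths from $u$ to $v$ proportional to the summands. For $0<\mu<\rho$ put
\[
\kappa_\mu=\Psi_1(\rho-\mu)/\Psi_1(\mu),\qquad \mathbf u_\mu=(\kappa_\mu,1)/(\kappa_\mu+1).
\]
The map $\mu\mapsto\kappa_\mu$ is a smooth bijection onto $(0,\infty)$ with positive derivative. For $v=(m,n)$ define $\theta(v)$ by $\kappa_{\theta(v)}=m/n$.

\begin{theorem}[{\cite[Theorem 4.1 and (3.6)]{GRSY}}]\label{t:grsy}
Let $v=(m,n)\to\infty$ along a sequence with $m/n\to\kappa_\mu$. Then $\eta_{x,v}\to\eta^\mu_x$ and $\zeta_{x,v}\to\zeta_x^\mu$ almost surely, and the logarithms converge in $L^p$ for $p<\infty$. The limits do not depend on the sequence, and $\eta_x^\mu$ is nondecreasing in $\mu$. The variable $\eta^\mu_x$ is $\Ga(\mu)$ and $\zeta^\mu_x$ is $\Ga(\rho-\mu)$. For any $m,n\ge0$ the variables
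\[
\eta^\mu_{i,n+1}\ \ (1\le i\le m+1),\qquad \zeta^\mu_{m+1,j}\ \ (1\le j\le n+1),\qquad w_x\ \ (x\le(m,n))
\]
are independent. The variables $\zeta^\mu_{0,j}$, $j\ge1$, are also independent of one another.
\end{theorem}

Abbreviate $\eta^\mu=\eta^\mu_{e_1}$.

\begin{theorem}[{\cite[Section 4]{BFS}}]\label{t:bfs}
For $0<\mu_1<\dots<\mu_k<\rho$, the variable $\eta^{\mu_k}$ and the ratios $\eta^{\mu_j}/\eta^{\mu_{j+1}}$ are independent, and the $j$th ratio is $\operatorname{Beta}(\mu_j,\mu_{j+1}-\mu_j)$.
\end{theorem}

By the beta-gamma algebra, $\mu\mapsto\eta^\mu$ therefore has independent increments, and $\eta^{\mu+\delta}-\eta^\mu$ is $\Ga(\delta)$.

The semi-infinite polymer $Q_z^\mu$ is the Markov chain started at $z$ that moves from $x$ to $x+e_1$ with probability $\eta^\mu_{x+e_1}/w_x$, and to $x+e_2$ with probability $\zeta^\mu_{x+e_2}/w_x$. Write $Q^\mu=Q_0^\mu$. With $h^\mu(x)=\lim Z_{x,v}/Z_{0,v}$, the $Q^\mu_z$-probability of a finite path from $z$ to $y$ is its weight times $h^\mu(y)/h^\mu(z)$.

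Let $T_n$ be the column in which a path steps from row $n$ to row $n+1$. It is $Q^\mu_z$-a.s.\ finite, by the law of large numbers along each row and $\Psi_0(\mu)<\Psi_0(\rho)$.

We use the usual planar monotonicity. If every site chooses its outgoing step independently, the chains $Q_z^\mu$ are coupled so that they merge on meeting, and hence stay ordered. The same holds for the measures $Q_{0,y}$, run backward from $y$.

\subsection{Ratios along a row}
Let $Y_x=Z_{0,x}/w_x$. Then $Y_0=1/w_0$ and $Y_x=(Y_{x-e_1}+Y_{x-e_2})/w_x$ for $x\ne0$, where terms outside the quadrant are zero. For $x\neq0$ let
\[
R_x=\eta_{e_1,x}=w_0\,Q_{0,x}(X_1=e_1)\in[0,w_0].
\]
For a fixed row $n\ge1$ write
\[
Y_i=Y_{(i,n)},\qquad R_i=R_{(i,n)},\qquad J_i=R_{i+1}-R_i,\qquad g_i=Y_i/Y_{i+1}.
\]
The Lindstr\"om--Gessel--Viennot lemma gives
\begin{equation}\label{lgv}
Y_iY_j(R_j-R_i)=Z^{(2)}_{i,j}\qquad(i<j).
\end{equation}
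Here $Z^{(2)}_{i,j}$ is the sum, over disjoint pairs of paths $0\to(i,n)$ and $e_1\to(j,n)$, of the product of $w^{-1}$ over all their vertices. In particular $J_i>0$.

Let $Q$ be either $Q^\mu$ or $Q_{0,v'}$ with $v'$ above row $n$. Then
\begin{equation}\label{QYH}
Q_i:=Q(T_n=i)=\frac{Y_iH_i}{\sum_jY_jH_j},
\end{equation}
where $H_i=\prod_{k=1}^i\eta^\mu_{k,n+1}$ in the first case and $H_i=Z_{(i,n+1),v'}$ in the second. In both cases $H$ depends only on the weights above row $n$. Given $T_n=i$, the path up to $(i,n)$ has law $Q_{0,(i,n)}$. Computing $w_0Q(X_1=e_1)$ by conditioning on $T_n$ gives
\begin{equation}\label{avg}
\eta^\mu=\sum_iQ^\mu(T_n=i)R_i,\qquad R_{v'}=\sum_iQ_{0,v'}(T_n=i)R_i .
\end{equation}
Since $R_i$ increases with $i$, it follows that
\begin{equation}\label{sand}
\eta^\mu-w_0Q^\mu(T_n>m)\le R_m\le\eta^\mu+w_0Q^\mu(T_n<m).
\end{equation}

\subsection{The Airy limit}
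Fix $\lambda\in(0,\rho)$ and define the height and length scales of row $n$ by
\[
\sigma=\Bigl(-\tfrac n2\bigl[\kappa_\lambda\Psi_2(\lambda)+\Psi_2(\rho-\lambda)\bigr]\Bigr)^{1/3},\qquad \beta=\frac{2\sigma^2}{\Psi_1(\lambda)} .
\]
Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble \cite{CH}. It is normalized so that $\cA_1(y)+y^2$ is stationary with GUE Tracy--Widom marginals. Its Brownian Gibbs property says that, given everything else, the top $k$ curves on an interval are independent Brownian bridges of variance $2$, conditioned not to meet each other or $\cA_{k+1}$.

Put $\mathcal L_1(i)=\log Y_i$ and $\mathcal L_2(i)=\log Z^{(2)}_{i-1,i}-\log Y_i$. These are the top two curves of the log-gamma line ensemble.

\begin{theorem}[\cite{AH,BCD1,DW}]\label{t:airy}
There are constants $c_n$ such that the processes
\[
y\mapsto\sigma^{-1}\bigl(\mathcal L_j(\lfloor\kappa_\lambda n+\beta y\rfloor)+\Psi_0(\lambda)\beta y-c_n\bigr),\qquad j=1,2,
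\]
converge jointly in law to $(\cA_1,\cA_2)$, in the topology of locally uniform convergence.
\end{theorem}

This is stated for $\lambda=\rho/2$ in \cite[Corollary 25.2]{AH}. It follows for every $\lambda$ from the same three ingredients.
\begin{enumerate}
\item[(1)] The Tracy--Widom limit of the free energy holds for arbitrary slopes \cite{BCD1}. A second-order expansion of its centering shows that, for each $y$, the process with $j=1$ converges at $y$ to a Tracy--Widom variable minus $y^2$.
\item[(2)] The general tightness theorem of \cite{DW} says that a discrete Gibbsian ensemble whose top curve has such one-point limits is tight, and that its limit points have the Brownian Gibbs property. The theorem allows any slope, here $-\Psi_0(\lambda)$. Its hypotheses on the Hamiltonians involve only $\rho$ and are verified there.
\item[(3)] By the main theorem of \cite{AH}, a Brownian Gibbs ensemble for which the top curve plus $y^2$ is tight over $y$ is the Airy line ensemble plus an independent affine function. The Tracy--Widom marginals force this function to vanish.
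\end{enumerate}

\section{Rates of convergence of ratios of partition functions}\label{s:main}

Fix $\lambda\in(0,\rho)$ and define the errors
\[
E_v=\eta_{e_1,v}-\eta^\lambda_{e_1},\qquad \Delta_v=\log\eta_{e_1,v}-\log\eta^\lambda_{e_1}.
\]
All other edges reduce to this one by translation and transposition.

Let $B$ be a standard two-sided Brownian motion independent of $\cA$. Put $G=\cA_1-\cA_2$ and $M=\cA_1+\sqrt2B$. For $\xi\in\RR$ define
\begin{equation}\label{chi}
\chi_\xi=\min_{z\in\RR}\Bigl\{\max_{\RR}M-M(z)+\min_{[\xi\wedge z,\ \xi\vee z]}G\Bigr\}.
\end{equation}
Since $G>0$ and $M(z)\to-\infty$ as $|z|\to\infty$, we have $0<\chi_\xi<\infty$.

Let $v=(m,n)\to\infty$ with $m/n\to\kappa_\lambda$, as in Theorem \ref{t:grsy}. Measure its offset from the ray by $\xi_v=\sigma(\theta(v)-\lambda)$. Differentiating $\kappa_\mu$ shows that $m-\kappa_\lambda n=(1+o(1))\beta\xi_v$. After passing to a subsequence, one of two cases holds.
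\begin{enumerate}
\item[(a)] $\xi_v\to\xi\in\RR$. Put $\varepsilon_v=1/\sigma$, and let $F$ be the distribution function of $\chi_\xi$.
\item[(b)] $|\xi_v|\to\infty$. Put $\varepsilon_v=|\theta(v)-\lambda|$ and $F(a)=1-e^{-a}$ for $a\ge0$.
\end{enumerate}

\begin{theorem}\label{t:law}
In either case $F$ is continuous and $\ell=\lim_{a\searrow0}F(a)/a$ exists in $(0,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] For every $t_0<\infty$, uniformly in $0<t\le t_0$,
\begin{equation}\label{tail}
\PP(|E_v|>t)\sim F\bigl(\varepsilon_v\Gamma_0(t)\bigr).
\end{equation}
In particular $-\varepsilon_v\log|E_v|$ converges in law to $F$.
\item[(ii)] For every $p>0$,
\[
\EE|E_v|^p\sim\ell\,\varepsilon_v\,\Gamma(p),\qquad
\EE|\Delta_v|^p\sim\ell\,\varepsilon_v\,\Gamma(p+1)\sum_{k\ge0}(\lambda+k)^{-p-1}.
\]
\end{enumerate}
\end{theorem}

Consequently, along every sequence in Theorem \ref{t:grsy}, the moment $\EE|\Delta_v|^p$ is of exact order $n^{-1/3}+|m/n-\kappa_\lambda|$.

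\begin{theorem}\label{t:as}
Suppose $|v_N-N\mathbf u_\lambda|_1=O(N^{2/3})$, and let $\mathcal X_N=-N^{-1/3}\log|E_{v_N}|$.
\begin{enumerate}
\item[(i)] Let $a_N>0$ be nonincreasing. Then $\PP(\mathcal X_N<a_N\text{ infinitely often})$ equals $0$ if $\sum_N a_N/N<\infty$, and equals $1$ otherwise.
\item[(ii)] There is a nonrandom $c_*\in(0,\infty)$ such that, almost surely,
\[
\limsup_{N\to\infty}\frac{\mathcal X_N}{(\log\log N)^{2/3}}=c_*.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For example, almost surely $|E_{v_N}|\le\exp(-N^{1/3}/(\log N)^{1+\delta})$ for large $N$ when $\delta>0$, and this fails for $\delta=0$. The same is true of $\Delta_{v_N}$, because $\Delta_v/E_v\to1/\eta^\lambda$.
\end{remark}

\section{A deformation of the environment}\label{s:flow}

In this section $\lambda$ ranges over a compact subset of $(0,\rho)$, the point $v=(m,n)$ satisfies $|\xi_v|\le A$, and $n$ is large. Constants depend only on $\rho$, the compact set and $A$.

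\subsection{The conditional law of the top row}
Define dual weights $\check w_x=Y_x(Y_{x+e_1}^{-1}+Y_{x+e_2}^{-1})$. Let $\check Y$ be built from $\check w$ in the same way as $Y$ is built from $w$.

\begin{lemma}\label{l:gibbs}
Fix $\bar m\ge1$. The weights in $[0,\bar m]\times[0,n]$ are in bijection with three groups of freely varying positive variables:
\[
\{\check w_x:x\le(\bar m-1,n-1)\},\qquad\{Y_{\bar m,j}:0\le j\le n\},\qquad\{Y_i:0\le i<\bar m\}.
\]
For $i<\bar m$ we have $J_i=\check Y_{i,n-1}/Y_i$, and the numerator depends only on the first group. Given the first two groups, $(\log Y_i)_{i<\bar m}$ has Lebesgue density proportional to
\[
\exp\Bigl\{-\sum_{i<\bar m}(g_i+J_i)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $d_x=R_{x+e_1}-R_{x+e_2}$ and $\tilde Y_x=Y_xd_x/\check w_x$. The value $R_{x+e_1+e_2}$ is the average of $R_{x+e_1}$ and $R_{x+e_2}$ with weights proportional to $Y_{x+e_1}$ and $Y_{x+e_2}$. Hence
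\begin{equation}\label{incr}
R_{x+e_1+e_2}-R_{x+e_2}=\tilde Y_x/Y_{x+e_2},\qquad R_{x+e_1}-R_{x+e_1+e_2}=\tilde Y_x/Y_{x+e_1}.
\end{equation}
Away from the origin, $R$ equals $w_0$ on the $e_1$-axis and $0$ on the $e_2$-axis. Thus \eqref{incr} gives $Y_yd_y=\tilde Y_{y-e_1}+\tilde Y_{y-e_2}$ for $y\ne0$, while $Y_0d_0=1$. So $\tilde Y=\check Y$, which proves the formula for $J_i$. Summing \eqref{incr} along the north and east sides of the rectangle gives
\begin{equation}\label{w0}
w_0=\sum_{i<\bar m}J_i+\sum_{j<n}\check Y_{\bar m-1,j}/Y_{\bar m,j}.
\end{equation}

In logarithmic coordinates, the map from $w$ to $Y$ is a triangular bijection with Jacobian $\pm1$. So is the map from $Y$ to the three groups, with the sites ordered from the northeast corner. The density of $\log w$ is proportional to $(\prod w_x)^\rho\exp(-\sum w_x)$.

The identity $w_{x+e_1+e_2}=\check w_xY_{x+e_1}Y_{x+e_2}/(Y_xY_{x+e_1+e_2})$, together with the weights on the axes, telescopes to
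\[
\prod w_x=Y_{\bar m,n}^{-1}\prod\check w_x.
\]
This does not involve the third group. Next, $\sum_{x\neq0}w_x$ is the sum of $Y_x/Y_y$ over the directed edges $x\to y$ of the rectangle. Grouping these edges by their initial point gives
\[
\sum w_x=w_0+\sum\check w_x+\sum_{i<\bar m}g_i+\sum_{j<n}Y_{\bar m,j}/Y_{\bar m,j+1}.
\]
Substitute \eqref{w0} and keep the terms that involve the third group.
\end{proof}

\subsection{Integration by parts}
Let $1\le K\le c_1\sigma$ and $r=\lceil K\beta\rceil$. The constant $c_1$ is small, so that in particular $r\le m/4$. Put
\[
W_K=\{i:|i-m|\le r\},\qquad \phi_i=1\wedge(2-|i-m|/r)^+ .
\]
Apply Lemma \ref{l:gibbs} with $\bar m=m+2r$. The \emph{flow at scale $K$} is the one-parameter group of maps of the environment that multiplies $Y_i$ by $e^{s\phi_i}$. It keeps fixed the first two groups of variables and all weights outside the rectangle.

Write $V(s)$ for the value of a random variable $V$ after flowing for time $s$, and $V'$ for its derivative at $s=0$. Then $Y_i(s)=e^{s\phi_i}Y_i$ for all $i$, and $J_i(s)=e^{-s\phi_i}J_i$ for $i<\bar m$. The vectors $H$ in \eqref{QYH} are invariant. Define
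\[
\cJ=\sum_i\phi_iJ_i\le w_0,\qquad \Sigma=\sum_i(\phi_i-\phi_{i+1})g_i .
\]
Thus $\Sigma$ is the difference of the averages of $g_i$ over the two ramps of $\phi$. Lemma \ref{l:mom} in the Appendix shows that
\begin{equation}\label{score}
\|\Sigma\|_2\le CK/\sigma .
\end{equation}
Call $V$ \emph{admissible} if it is bounded and $s\mapsto V(s)$ is Lipschitz with a nonrandom constant.

\begin{lemma}\label{l:ibp}
If $V$ is admissible, then
\begin{equation}\label{ibp}
\EE V'=\EE[V(\Sigma-\cJ)].
\end{equation}
Suppose also that $V\ge0$, and put $\alpha(V)=\EE[V|\Sigma|+|V'|]$. Let $0\le S\le\cJ$ satisfy $S(s)=e^{-s}S$. Then for $0<t<t'$,
\begin{gather}
\EE[V\cJ]\le\alpha(V),\qquad \EE[V;\,t\le S\le t']\le2\alpha(V)\log(t'/t),\label{b1}\\
\EE[V;\,S>t]\le\alpha(V)\bigl(1+2\log^+(1/t)\bigr).\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{l:gibbs}, the conditional density along an orbit of the flow is proportional to $e^{-\mathcal H(s)}$, where
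\[
\mathcal H(s)=\sum_{i<\bar m}\bigl(g_ie^{s(\phi_i-\phi_{i+1})}+J_ie^{-s\phi_i}\bigr).
\]
This function tends to infinity at both ends, and $\mathcal H'=\Sigma-\cJ$. Integration by parts in $s$ gives \eqref{ibp}, and with it the first bound in \eqref{b1}.

Now apply \eqref{ibp} to $Vf(S)$ with $f(u)=\log^+((u\wedge t')/t)$. The result is
\[
\EE[V;\,t\le S\le t']=\EE[f(S)(V'+V\cJ-V\Sigma)]\le2\alpha(V)\log(t'/t).
\]
Finally, \eqref{b2} follows from \eqref{b1} and $\mathbf 1\{S>1\}\le\cJ$.
\end{proof}

One choice of $S$ is $S_K=R_{m+r}-R_{m-r}$.

We will use the following cutoff. Suppose $\Lambda$ is the maximum of finitely many variables of the form $\log Q(T_n\in I)$, with $Q$ as in \eqref{QYH} and $I$ nonrandom. Since $0\le\phi\le1$, we have $|\Lambda(s)-\Lambda|\le|s|$. Hence $V_\Lambda=1\wedge(2+\Lambda/\sigma)^+$ is admissible and
\begin{equation}\label{cut}
\mathbf 1\{\Lambda>-\sigma\}\le V_\Lambda,\qquad V_\Lambda\vee\sigma|V_\Lambda'|\le\mathbf 1\{\Lambda\ge-2\sigma\}.
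\end{equation}

\subsection{Upper bounds}
Let $\mathcal Q$ be a finite family of measures as in \eqref{QYH}, and put $\Lambda_K=\max_{Q\in\mathcal Q}\log Q(T_n\notin W_K)$. Call $\mathcal Q$ \emph{localized} if
\[
\PP(\Lambda_K\ge-2\sigma)\le Ce^{-cK^3}\qquad\text{for }1\le K\le c_1\sigma.
\]
The family $\{Q^\lambda\}$ is localized, by \eqref{rowexit} in the Appendix.

For a localized family, let $K_*$ be the least $K\in\{1,2,4,\dots\}$ with $\Lambda_K\le-\sigma$. Let $\cG=\{K_*\le c_1\sigma\}$, so that $\PP(\cG^c)\le Ce^{-c\sigma^3}$. On $\cG$, each average $\sum_iQ_iR_i$ with $Q\in\mathcal Q$ lies within $w_0e^{-\sigma}$ of the interval $[R_{m-r},R_{m+r}]$ at scale $K_*$. This interval has length $S_{K_*}$ and contains $R_m$.

\begin{proposition}\label{p:loc}
Let $\mathcal Q$ be localized and let $V\ge0$ be a function of $R_{\lfloor m/2\rfloor}$. Then for $K\ge1$ and $t>0$,
\begin{align*}
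\EE[V;\,S_{K_*}>t,\ K_*\ge K,\ \cG]&\le C\|V\|_4\,e^{-cK^3}\sigma^{-1}\bigl(1+\log^+(1/t)\bigr),\\
\EE[VS_{K_*};\cG]&\le C\|V\|_4\,\sigma^{-1}.
\end{align*}
\end{proposition}

\begin{proof}
We may assume that $V$ is bounded. It is invariant under all the flows, because $\phi_i=0$ for $i\le m/2$. Let $2\le L\le c_1\sigma$ be a power of $2$. On the event $\{K_*=L\}$ we have $\Lambda_{L/2}>-\sigma$. Use the flow at scale $L$ and the weight $VV_{\Lambda_{L/2}}$. By \eqref{score}, \eqref{cut} and H\"older's inequality,
\[
\alpha(VV_{\Lambda_{L/2}})\le\|V\|_4\,(\|\Sigma\|_2+\sigma^{-1})\,\PP(\Lambda_{L/2}\ge-2\sigma)^{1/4}\le C\|V\|_4Le^{-cL^3}/\sigma .
\]
For $L=1$ use the weight $V$ itself. Apply Lemma \ref{l:ibp} with $S=S_L$ and sum over $L$.
\end{proof}

Put $\underline R=R_m\wedge\eta^\lambda$, so that $|\Delta_v|=\log(1+|E_v|/\underline R)$.

\begin{corollary}\label{c:up}
There is $\gamma>0$ such that for all $t,p>0$,
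\begin{equation}\label{up}
\PP(|E_v|>t)\le\frac C\sigma\bigl(1+\log^+(1/t)\bigr),\qquad \EE\bigl[|E_v|^p(1+\underline R^{-\gamma})\bigr]\le\frac{C_p}\sigma .
\end{equation}
Also $\EE|\Delta_v|^p\le C_p/\sigma$.
\end{corollary}

\begin{proof}
Take $\mathcal Q=\{Q^\lambda\}$. On $\cG$, formula \eqref{avg} gives $|E_v|\le S_{K_*}+w_0e^{-\sigma}$ and $\underline R\ge R_{\lfloor m/2\rfloor}/2$. The first bound in \eqref{up} follows from Proposition \ref{p:loc} when $t\ge e^{-\sigma/2}$, and it is trivial for smaller $t$.

By Lemma \ref{l:mom} we can choose $\gamma\in(0,\rho)$ so that $V=1+R_{\lfloor m/2\rfloor}^{-\gamma}$ and $\underline R^{-\gamma}$ are bounded in $L^4$. For $p\le1$ use the inequality
\[
S^p\le S+\int_0^1pt^{p-1}\mathbf 1\{S>t\}\,dt
\]
with $S=S_{K_*}$, and apply Proposition \ref{p:loc}. The term $w_0e^{-\sigma}$ and the event $\cG^c$ contribute exponentially little, by H\"older's inequality and $|E_v|\le w_0$.

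The pair $(|E_v|,\underline R)/w_0$ does not depend on $w_0$, and $|E_v|/w_0\le1$. So the case $p>1$ reduces to $p=1$. The bound for $\Delta_v$ follows from
\begin{equation}\label{logbd}
\log^p(1+u/b)\le Cu^q(1+b^{-\gamma/2}),\qquad q=p\wedge(\gamma/2).\qedhere
\end{equation}
\end{proof}

\section{Distribution and moments of the error}\label{s:law}

This section proves Theorem \ref{t:law}. We work in case (a) until the last subsection. Write $Q_i=Q^\lambda(T_n=i)$, and let $\tilde Q$ be this distribution conditioned on $W_K$. By \eqref{avg}, $E_v=\sum_iQ_i(R_m-R_i)$. Define
\[
D_v=\sum_iQ_i|R_m-R_i|,\qquad E^K=\sum_i\tilde Q_i(R_m-R_i),\qquad D^K=\sum_i\tilde Q_i|R_m-R_i| .
\]
Then
\begin{equation}\label{trunc}
|E_v-E^K|\vee|D_v-D^K|\le w_0\,Q^\lambda(T_n\notin W_K).
\end{equation}
The flow at scale $K$ leaves $\tilde Q$ invariant. Hence $|E^K|$ and $D^K$ are valid choices of $S$ in Lemma \ref{l:ibp}, and $|E^K|\le D^K\le S_K$.

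\subsection{The typical error}

\begin{lemma}\label{l:D}
We have $|E_v|\le D_v$ and $\PP(|E_v|\le\delta D_v)\le C\delta$ for $\delta>0$. If finitely many weights in rows up to $n$ are changed from $w_x$ to $w_x'$, then $\log D_v$ changes by at most $3\sum_x|\log(w_x/w_x')|$.
\end{lemma}

\begin{proof}
Split $D_v=D^++D^-$ according to $i<m$ and $i>m$. Then $E_v=D^+-D^-$. By \eqref{QYH}, the ratio $D^-/D^+$ equals $\eta^\lambda_{m+1,n+1}$ times an independent variable. So its logarithm has a bounded density, which proves the first claim. By \eqref{lgv},
\[
D_v=\frac{\sum_{i\ne m}H_iZ^{(2)}_{i\wedge m,\,i\vee m}}{Y_m\sum_iY_iH_i}.
\]
Each of the three factors is a sum of positive terms of degree at most one in each changed variable $w_x^{-1}$. This proves the second claim.
\end{proof}

\begin{proposition}\label{p:weak}
The pair $(\underline R,\,-\sigma^{-1}\log|E_v|)$ converges in law to $(\eta^\lambda,\chi_\xi)$ with independent components. The law of $\chi_\xi$ has no atoms.
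\end{proposition}

\begin{proof}
The process $\log H_i$ is a random walk independent of the rows up to $n$. Its steps have mean $\Psi_0(\lambda)$ and variance $\Psi_1(\lambda)$. By \eqref{lgv}, $\log J_i=\mathcal L_2(i+1)-\mathcal L_1(i)$. Theorem \ref{t:airy} and Donsker's theorem therefore give, with $i=\lfloor\kappa_\lambda n+\beta y\rfloor$ and suitable random constants $c_n'$, the joint locally uniform convergence in law
\begin{equation}\label{conv}
\sigma^{-1}\log J_i\Rightarrow-G(y),\qquad \sigma^{-1}\bigl(\log(Y_iH_i)-c_n'\bigr)\Rightarrow M(y).
\end{equation}

The variable $D^K$ is the sum of the polynomially many terms $\tilde Q_iJ_j$ with $i\wedge m\le j<i\vee m$. Hence $-\sigma^{-1}\log D^K\Rightarrow\chi_\xi^K$, where $\chi^K_\xi$ is defined by \eqref{chi} with $\RR$ replaced by $[\xi-K,\xi+K]$. By \eqref{b1} and \eqref{score}, $\chi_\xi^K$ has a bounded density. Almost surely $\chi_\xi^K=\chi_\xi$ for large $K$, so $\chi_\xi$ has no atoms.

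By \eqref{rowexit}, the right side of \eqref{trunc} is at most $Cw_0e^{-cK^2\sigma}$ outside an event of probability $Ce^{-cK^3}$. Letting $K\to\infty$ shows that $-\sigma^{-1}\log D_v\Rightarrow\chi_\xi$. By Lemma \ref{l:D} the same holds with $|E_v|$ in place of $D_v$.

Lemma \ref{l:D} also shows that setting finitely many weights equal to $1$ changes $\sigma^{-1}\log D_v$ by $o(1)$. So this variable is asymptotically independent of any finite set of weights. Finally, $\underline R\to\eta^\lambda$ almost surely, and $\eta^\lambda$ is a limit in probability of functions of finitely many weights.
\end{proof}

\subsection{Rare large errors}
When the flow is run until $\cJ$ is of order one, $|E^K|$ is either nearly equal to $\cJ$ or negligible. To make this precise, fix $K$ and let $\cB_a$ be the event that for some $s\in\RR$,
\[
|E^K(s)|\ge e^{-a\sigma},\qquad \cJ(s)\le e^{a\sigma},\qquad \cJ(s)-|E^K(s)|\ge e^{-a\sigma}.
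\]
This event is invariant under the flow.

\begin{lemma}\label{l:dich}
$\lim_{a\searrow0}\limsup_v\PP(\cB_a)=0$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=1\wedge(2-|y-\xi|/K)^+$. We first check that the following hold almost surely:
\begin{itemize}
\item $G/\varphi$ has a unique minimizer $y_0$ in $(\xi-2K,\xi+2K)$;
\item $M$ has a unique maximizer $y_1$ in $[\xi-K,\xi+K]$;
\item $y_0\notin\{\xi,y_1\}$.
\end{itemize}
By the Brownian Gibbs property and absolute continuity, we may verify this with $\cA_1$ and $\cA_2$ replaced by independent Brownian motions started to the left of $\xi-2K$, on the event that $G>0$.

The minima of $G/\varphi$ over two disjoint closed intervals almost surely differ, because the second one is strictly increasing in the Gaussian increment of $G$ between the intervals. This gives uniqueness of $y_0$. The same argument gives uniqueness of $y_1$. Also $y_0\ne\xi$, because $\varphi=1$ near $\xi$ and Brownian motion has no local minimum at a fixed time.

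Put $u_*=-G(y_0)/\varphi(y_0)$. Then $G+u_*\varphi\ge0$ on $[\xi-2K,\xi+2K]$, with equality only at $y_0$. Hence $G(y)-G(y_0)\ge-|u_*|\,|y-y_0|$. The process $M-G/2$ has Brownian increments independent of $G$. So $M$ exceeds $M(y_0)$ arbitrarily close to $y_0$ on both sides, and $y_0\ne y_1$.

Now suppose the lemma fails. Then $\PP(\cB_{a_k})\ge c$ for some $a_k\to0$ along some subsequence of endpoints. By Skorokhod's representation we may assume that \eqref{conv} holds almost surely. With positive probability, $\cB_{a_k}$ occurs for infinitely many $k$, at times $s_k$ say. Restrict to these $k$.

Since $|E^K|\le\cJ$, we have $\sigma^{-1}\log\cJ(s_k)\to0$. For each $u$,
\[
\sigma^{-1}\log\cJ(\sigma u)\to-\min_{|y-\xi|\le2K}\bigl(G(y)+u\varphi(y)\bigr).
\]
This limit is positive for $u<u_*$ and negative for $u>u_*$. Since $\cJ(s)$ is monotone, $s_k/\sigma\to u_*$. It follows that the indices outside any fixed neighborhood of $y_0$ contribute at most $e^{-c'\sigma}$ to $\cJ(s_k)$, for some random $c'>0$. Likewise, $\tilde Q$ has all but exponentially small mass in any neighborhood of $y_1$.

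Write $E^K=\sum_ib_iJ_i$, where $b_i=\sum_{j\le i}\tilde Q_j$ for $i<m$ and $b_i=-\sum_{j>i}\tilde Q_j$ for $i\ge m$. There are two cases.

If $y_0$ lies strictly between $\xi$ and $y_1$, then near $y_0$ we have $\phi_i=1$, the $b_i$ have one sign, and $1-|b_i|$ is exponentially small. Then $\cJ(s_k)-|E^K(s_k)|\le e^{-c''\sigma}$ for some $c''>0$. Otherwise $b_i$ is exponentially small near $y_0$, and $|E^K(s_k)|\le e^{-c''\sigma}$. Both alternatives contradict $\cB_{a_k}$ once $a_k<c''$.
\end{proof}

\begin{proposition}\label{p:local}
The finite limit $\ell=\lim_{a\searrow0}F(a)/a$ exists. Let $\psi:(0,\infty)\to[0,1]$ be Lipschitz, and let $t=t_v\le t_0$ satisfy $\Gamma_0(t)/\sigma\to0$. Then
\[
\pi(t):=\frac\sigma{\Gamma_0(t)}\,\EE[\psi(\underline R);\,|E_v|>t]\longrightarrow\ell\,\EE\psi(\eta^\lambda).
\]
\end{proposition}

\begin{proof}
Fix a power of two $K$ and $0<a<1/2$, and put $t_a=e^{-a\sigma}$. The variable $R_-=R_{m-2r+1}$ is invariant under the flow at scale $K$. Write $S=|E^K|$, and define
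\[
\pi_K(t)=\frac\sigma{\Gamma_0(t)}\,\EE[\psi(R_-);\,S>t],\qquad \omega_K(a)=\limsup_v\PP(\cB_a)^{1/2}.
\]
Below, $t$ ranges over $[t_a,t_0]$. In this range $1+\log^+(1/t)\le C\Gamma_0(t)$.

\emph{Step 1: $\pi_K$ is nearly constant.} Let
\[
f(u)=e^u\Bigl(\frac{\Gamma_0(u\vee t)}{\Gamma_0(t)}-\frac{\Gamma_0(u\vee t_a)}{\Gamma_0(t_a)}\Bigr).
\]
This function vanishes for $u\le t_a$. It satisfies $0\le f\le e^{t_0}$, because $e^u\Gamma_0(u)$ is decreasing. Moreover
\[
uf'(u)-uf(u)=\frac{\mathbf 1\{u>t_a\}}{\Gamma_0(t_a)}-\frac{\mathbf 1\{u>t\}}{\Gamma_0(t)} .
\]
Since $ue^u\Gamma_0(u)\le1$, the function $uf'(u)$ is bounded. So $\psi(R_-)f(S)$ is admissible, and \eqref{ibp} gives
\[
\pi_K(t_a)-\pi_K(t)=\sigma\,\EE[\psi(R_-)f(S)(\cJ-S-\Sigma)].
\]
By \eqref{score} and \eqref{b2},
\[
\sigma\EE[|\Sigma|;S>t_a]\le CK\,\PP(S>t_a)^{1/2}\le CK^{3/2}(a+\sigma^{-1})^{1/2}.
\]
On $\{S>t_a\}\setminus\cB_a$ we have $0\le\cJ-S\le e^{-a\sigma}+w_0\mathbf 1\{w_0>e^{a\sigma}\}$. Since $\cB_a$ is invariant, \eqref{b1} gives $\sigma\EE[\cJ;\cB_a]\le CK\,\PP(\cB_a)^{1/2}$. Altogether,
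\begin{equation}\label{st1}
\limsup_v\ \sup_t|\pi_K(t)-\pi_K(t_a)|\le CK^{3/2}a^{1/2}+CK\omega_K(a).
\end{equation}

\emph{Step 2: $\pi$ is close to $\pi_K$.} Take $\mathcal Q=\{Q^\lambda\}$. The event $\cG^c\cup\{w_0>\sigma\}$ has exponentially small probability, and we discard it.

On $\{K_*>K\}$, either of $|E_v|>t$ and $S>t$ implies $S_{K_*}>t/2$. By Proposition \ref{p:loc}, this part contributes at most $Ce^{-cK^3}$ to $\pi(t)$ and to $\pi_K(t)$.

On $\{K_*\le K\}$ we have $|E_v-E^K|\le\sigma e^{-\sigma}\le\delta t$, where $\delta=\sigma e^{-\sigma/2}$. So the events $\{|E_v|>t\}$ and $\{S>t\}$ can differ only when $|S/t-1|\le\delta$. By \eqref{b1} this has probability $O(K\delta/\sigma)$.

It remains to compare $\underline R$ with $R_-$ on $\{K_*\le K,\ S>t\}$. Both $R_m$ and $R_m-E^K$ lie in $[R_{m-r},R_{m+r}]$, and $\phi_i\ge1/r$ for $|i-m|<2r$. Therefore
\[
0\le R_m\wedge(R_m-E^K)-R_-\le(R_{m-r}-R_-)+(S_K-S)\le r(\cJ-S).
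\]
Off $\cB_a$ this gives $|\underline R-R_-|\le re^{-a\sigma}+\sigma e^{-\sigma}=o(1)$. The probabilities $\PP(S>t)$ and $\PP(\cB_a,\,S>t)$ are bounded by \eqref{b2}. We conclude that
\begin{equation}\label{st2}
\limsup_v\ \sup_t|\pi(t)-\pi_K(t)|\le Ce^{-cK^3}+CK\omega_K(a).
\end{equation}

\emph{Step 3: identification of the limit.} Combine \eqref{st1}, \eqref{st2} and Lemma \ref{l:dich}. Letting first $a\searrow0$ and then $K\to\infty$ shows that
\[
\omega(a):=\limsup_v\sup_{t_a\le t\le t_0}|\pi(t)-\pi(t_a)|\longrightarrow0\qquad\text{as }a\searrow0.
\]
By Proposition \ref{p:weak}, $\pi(t_a)\to\EE\psi(\eta^\lambda)\,F(a)/a$. Taking $\psi=1$ and $t=t_{a'}$ with $a'<a$ gives $|F(a')/a'-F(a)/a|\le\omega(a)$. So $\ell$ exists. The given sequence $t_v$ eventually lies in $[t_a,t_0]$ for every $a$, which proves the last claim.
\end{proof}

\begin{lemma}\label{l:pos}
$\ell>0$.
\end{lemma}

\begin{proof}
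Let $I=[\xi-1,\xi]$. Condition on $B$, on the curves $\cA_j$ with $j\ge2$, and on $\cA_1$ outside the interior of $I$. Put
\[
b=1+\max\bigl\{\cA_1(\xi-1),\ \cA_1(\xi),\ \max\nolimits_I\cA_2\bigr\}.
\]
The event
\[
\max_{z\le\xi-1}M\ \ge\ \max_{z\ge\xi}M\ \vee\ \bigl(b+\sqrt2\max_IB\bigr)
\]
is determined by the conditioning. It has positive probability, because the increments of $B$ to the left of $\xi-1$ are independent of everything else in it. On this event, if $\cA_1\le b$ on $I$, then $M$ attains its maximum at some $z\le\xi-1$, and hence $\chi_\xi\le\min_IG$.

Conditionally, $\cA_1$ on $I$ is a Brownian bridge $\mathcal Y$ conditioned to stay above $\cA_2$. By Fatou's lemma it suffices to show that the unconditioned bridge satisfies
\[
\liminf_{a\searrow0}a^{-1}P\bigl(0<\min\nolimits_I(\mathcal Y-\cA_2)\le a,\ \mathcal Y\le b\bigr)>0 .
\]
Write $\mathcal Y=\mathcal Y_0+\nu\vartheta$, where $\vartheta$ is the tent function of height one on $I$ and $\nu$ is a Gaussian variable independent of $\mathcal Y_0$. With positive probability over $\mathcal Y_0$, there is $\nu_1$ with $\cA_2<\mathcal Y_0+\nu_1\vartheta<b$ on $I$. The function $\nu\mapsto\min_I(\mathcal Y-\cA_2)$ is nondecreasing and $1$-Lipschitz, and it has a largest zero $\nu_0<\nu_1$. For $a<\nu_1-\nu_0$, every $\nu\in(\nu_0,\nu_0+a]$ realizes the event above. A second application of Fatou's lemma finishes the proof.
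\end{proof}

\subsection{Proof of Theorem \ref{t:law}}
For \eqref{tail} it suffices to treat sequences $t=t_v\le t_0$ along which $\varepsilon_v\Gamma_0(t)$ converges to some $a\in[0,\infty]$.

\emph{Case} (a). If $a>0$, then \eqref{tail} follows from Proposition \ref{p:weak}, since $F(a)>0$ by Lemma \ref{l:pos}. If $a=0$, it follows from Proposition \ref{p:local} and Lemma \ref{l:pos}.

Proposition \ref{p:local} also shows the following. For each fixed $t>0$, the measure $\sigma\PP((|E_v|,\underline R)\in\cdot\,)$, restricted to $\{(u,b):u>t\}$, converges weakly to the same restriction of
\[
\ell\ \frac{e^{-u}\,du}u\ \frac{b^{\lambda-1}e^{-b}\,db}{\Gamma(\lambda)} .
\]
Let $f(u,b)$ be $u^p$ or $\log^p(1+u/b)$. By \eqref{up} and \eqref{logbd}, the quantity $\sigma\EE f(|E_v|,\underline R)^2$ is bounded, and
\[
\sigma\EE[f(|E_v|,\underline R);\,|E_v|\le t]\le Ct^{q/2}
\]
for some $q>0$. Hence $\sigma\EE f(|E_v|,\underline R)$ converges to the integral of $f$ against the limit measure. For $u^p$ this integral is $\ell\,\Gamma(p)$. For the logarithm, the substitution $(u+b,\ z=b/(u+b))$ turns it into $\ell$ times
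\begin{equation}\label{zeta}
\int_0^1|\log z|^p\,\frac{z^{\lambda-1}}{1-z}\,dz=\Gamma(p+1)\sum_{k\ge0}(\lambda+k)^{-p-1}.
\end{equation}

\emph{Case} (b). Here $\ell=1$. Write $\theta=\theta(v)$ and $\delta=\varepsilon_v$, so that $\delta\to0$ and $\delta\sigma\to\infty$. Decompose
\[
E_v=(R_v-\eta^\theta)+(\eta^\theta-\eta^\lambda),
\]
and likewise $\Delta_v$. Corollary \ref{c:up}, applied with $\theta$ in place of $\lambda$, shows that the first terms have $p$th moments $O(1/\sigma)=o(\delta)$.

By Theorem \ref{t:bfs}, $U=|\eta^\theta-\eta^\lambda|$ is $\Ga(\delta)$, and $|\log\eta^\theta-\log\eta^\lambda|$ is minus the logarithm of a $\operatorname{Beta}(\theta\wedge\lambda,\delta)$ variable. Their $p$th moments are asymptotic to $\delta\Gamma(p)$ and to $\delta$ times \eqref{zeta}. This proves (ii).

Suppose $a<\infty$. The gamma density gives $\PP(U>t)\sim1-e^{-\delta\Gamma_0(t)}$. For fixed $\epsilon>0$, \eqref{up} gives
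\[
\PP(|R_v-\eta^\theta|>\epsilon t)=O(\Gamma_0(t)/\sigma)=o(\delta\Gamma_0(t)).
\]
As $\epsilon\to0$, the ratio $\Gamma_0((1\pm\epsilon)t)/\Gamma_0(t)$ tends to $1$ uniformly in $t\le t_0$. This proves \eqref{tail} for $a<\infty$. The case $a=\infty$ follows by monotonicity in $t$. \qed

\section{Almost sure behavior of the error}\label{s:as}

This section proves Theorem \ref{t:as}. We begin with three observations.

First, Lemma \ref{l:D} and the Borel--Cantelli lemma give
\begin{equation}\label{ED}
N^{-2}D_{v_N}\le|E_{v_N}|\le D_{v_N}\qquad\text{for all large $N$, almost surely.}
\end{equation}
Second, by the same lemma, $\liminf$ and $\limsup$ of $\tau_N^{-1}\log D_{v_N}$ along any subsequence are tail measurable whenever $\tau_N\to\infty$. They are therefore almost surely constant.

Third, for $v_N=(m,n)$ and $\mu^\pm=\lambda\pm LN^{-1/3}$, the inequalities \eqref{sand} give
\begin{equation}\label{sand2}
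|E_{v_N}|\le U+w_0e^\Lambda,
\end{equation}
where
\[
U=\eta^{\mu^+}-\eta^{\mu^-},\qquad e^\Lambda=Q^{\mu^+}(T_n<m)\vee Q^{\mu^-}(T_n>m).
\]
By \eqref{rowexit}, for $C\le L\le cN^{1/3}$,
\begin{equation}\label{Lam}
\PP(\Lambda\ge-cL^2N^{1/3})\le Ce^{-cL^3}.
\end{equation}
We also use the elementary bound $P(\Ga(\delta)>t)\le C\delta(1+\log^+(1/t))$ for $\delta\le\rho$.

\subsection{The integral test}
The series $\sum_N a_N/N$ and $\sum_ka_{2^k}$ converge or diverge together.

\emph{The convergent case.} Consider the block $2^k\le N<2^{k+1}$. Put $n=\lfloor2^{k-1}\mathbf u_\lambda\cdot e_2\rfloor$ and $m=\lfloor\kappa_\lambda n\rfloor$. For large $k$, all the points $v_N$ of the block lie above row $n$. We claim that the family consisting of $Q^\lambda$ and all $Q_{0,v_N}$ in the block is localized at $(m,n)$, with constants independent of $k$.

We may assume that $K$ is large. Take $\mu=\lambda+c_2K/\sigma$, with $c_2$ so small that $\kappa_\mu n\le m+r/2$. By \eqref{rowexit}, $Q^\mu(T_n>m+r)\le e^{-3\sigma}$ outside an event of probability $Ce^{-cK^3}$.

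The ray through $\mathbf u_\mu$ passes to the right of each $v_N=(m',n')$ in the block, at distance at least $cK2^{2k/3}$. By Lemma \ref{l:max} and Markov's inequality, outside another event of probability $Ce^{-cK^3}$ we have $Q^\mu(T_{n'}\ge m')\ge1/2$ for all these points at once. Conditioning on $T_{n'}$ and using monotonicity gives
\[
Q^\mu(T_n>m+r)\ge Q^\mu(T_{n'}\ge m')\,Q_{0,v_N}(T_n>m+r).
\]
So $Q_{0,v_N}(T_n>m+r)\le2e^{-3\sigma}$ throughout the block. The event $T_n<m-r$ is treated in the same way with $\mu=\lambda-c_2K/\sigma$. This proves the claim.

By \eqref{avg}, on $\cG$ we have $|E_{v_N}|\le S_{K_*}+2w_0e^{-\sigma}$ throughout the block. Proposition \ref{p:loc} then gives
\[
\PP\Bigl(\max_{2^k\le N<2^{k+1}}|E_{v_N}|>e^{-\tau}\Bigr)\le C(1+\tau)2^{-k/3}\qquad(\tau\ge0),
\]
the bound being trivial for $\tau>\sigma/2$. Take $\tau=a_{2^k}2^{(k+1)/3}$ and apply the Borel--Cantelli lemma.

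\emph{The divergent case.} Choose $0<b_k\le a_{2^k}$ with $b_k\to0$ and $\sum b_k=\infty$. Keep only the indices $k$ with $b_k\ge k^{-2}$; the sum over these still diverges. Put
\[
\tau_k=b_k2^{k/3},\qquad t_k=e^{-\tau_k/2},\qquad A_k=\{|E_{v_{2^k}}|>t_k\}.
\]
The offsets $\xi_{v_N}$ are bounded. Theorem \ref{t:law}, applied along subsequences, therefore gives $\PP(A_k)\ge c_3b_k$ for large $k$.

Let $U_k$ and $\Lambda$ be the variables in \eqref{sand2} for $N=2^k$ and a fixed large $L$. Apply Section \ref{s:flow} at $v=v_N$ with $\mathcal Q=\{Q^\lambda\}$, and split according to whether $K_*>K$. Proposition \ref{p:loc} handles the first part, and \eqref{b2}, \eqref{cut} and \eqref{Lam} handle the second:
\begin{align*}
\PP(A_k,\ \Lambda>-\sigma)&\le Ce^{-cK^3}b_k+\PP(S_K>t_k/2,\ \Lambda>-\sigma)+O(e^{-c\sigma})\\
&\le C\bigl(e^{-cK^3}+Ke^{-cL^3}\bigr)b_k+O(e^{-c\sigma}).
\end{align*}
Choose $K$, and then $L$, so that this is at most $c_3b_k/2$ for large $k$. By \eqref{sand2}, the event $A_k'=A_k\cap\{U_k>t_k/2\}$ then has probability at least $c_3b_k/3$.

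For $j<k$, the variables $U_j-U_k$ and $U_k$ are independent by Theorem \ref{t:bfs}. Hence
\[
\PP(A_j'\cap A_k')\le\PP(U_k>t_j/4)+\PP(U_j>t_j/4)\,\PP(U_k>t_k/2)\le C2^{-(k-j)/3}b_j+Cb_jb_k .
\]
The Kochen--Stone lemma \cite{KS} shows that $A_k$ occurs infinitely often with positive probability. So the inequality $\liminf_k\tau_k^{-1}\log(1/D_{v_{2^k}})\le1/2$ holds with positive probability, and therefore almost surely. Since $k/\tau_k\to0$, \eqref{ED} gives $\mathcal X_{2^k}<b_k\le a_{2^k}$ infinitely often.

\subsection{The law of the iterated logarithm}
By \eqref{ED} and the zero-one law above, the limit superior in Theorem \ref{t:as}(ii) is a constant $c_*\in[0,\infty]$. Put $L_k=(C_1\log k)^{1/3}$, with $C_1$ large.

\emph{Finiteness.} For $z\in[0,w_0]$ let
\[
D_n^\mu(z)=\sum_iQ^\mu(T_n=i)\,|z-R_{(i,n)}|,\qquad \underline D_n=\min_zD^\lambda_n(z).
\]
By \eqref{avg} and Jensen's inequality, $\underline D_n$ is nonincreasing in $n$. So $D_v\ge\underline D_n$ whenever $v\cdot e_2\le n$. By \eqref{ED} it suffices to prove that, almost surely, $\underline D_n\ge e^{-CL_k^2\sigma}$ for $n=2^k$ and all large $k$.

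Take $L=L_k$, $\mu=\lambda+L/\sigma$, $m=\lfloor\kappa_\lambda n\rfloor$ and $K=C_2L$, with $C_2$ large. Each of the following statements fails with probability at most $Ce^{-L^3}$, which is summable in $k$.
\begin{itemize}
\item $\eta^\mu-\eta^\lambda\ge e^{-L^2\sigma}$. This is because the difference is $\Ga(L/\sigma)$.
\item Both $Q^\lambda(T_n\notin W_K)$ and $Q^\mu(T_n\notin W_K)$ are at most $e^{-2L^2\sigma}$. This is \eqref{rowexit}.
\item The nondecreasing function $\log(H_i^\mu/H_i^\lambda)$ increases by at most $C_3L^2\sigma$ across $W_K$, where $H^\mu$ is the vector in \eqref{QYH} for $Q^\mu$. The increase is a difference of two sums of $2r=O(L\sigma^2)$ i.i.d.\ variables, and it has mean $O(L^2\sigma)$. Chernoff's bound applies to each sum when $C_3$ is large.
\end{itemize}
When all three hold, $Q^\mu(T_n=i)\le2e^{C_3L^2\sigma}Q^\lambda(T_n=i)$ for $i\in W_K$. Therefore, for every $z\in[0,w_0]$,
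\[
e^{-L^2\sigma}\le\eta^\mu-\eta^\lambda\le D_n^\lambda(z)+D_n^\mu(z)\le\bigl(1+2e^{C_3L^2\sigma}\bigr)D_n^\lambda(z)+w_0e^{-2L^2\sigma}.
\]
This gives the required bound, so $c_*<\infty$.

\emph{Positivity.} Take $N_k=2^{k^2}$ and $L=L_k$ in \eqref{sand2}, and now write $U_k$ for the resulting variable $U$. Put $t_k=\exp(-\epsilon L_k^2N_k^{1/3})$ with $\epsilon>0$ small. By \eqref{Lam} and the Borel--Cantelli lemma, almost surely $|E_{v_{N_k}}|\le U_k+t_k$ for large $k$. Next,
\[
\PP(U_{k+1}>t_k)\le CL_{k+1}L_k^2(N_k/N_{k+1})^{1/3},
\]
which is summable. Finally, for large $k$ the variables $U_k-U_{k+1}$ are independent, and
\[
\PP(U_k-U_{k+1}\le t_k)\ge\PP(U_k\le t_k)\ge c\,e^{-2\epsilon L_k^3}=c\,k^{-2\epsilon C_1}.
\]
This is not summable when $2\epsilon C_1\le1$. Hence $|E_{v_{N_k}}|\le3t_k$ infinitely often. Since $\log\log N_k\sim2\log k$, we get $c_*>0$. \qed

\appendix
\section{Appendix: Auxiliary results}

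\subsection{Transversal fluctuations}
Bounds of the following type are known; see \cite{BSS,RSS}. We include a short proof of the form we need. It uses the exponential moment method of \cite{EJS}, which was adapted to polymers in \cite{LS}.

\begin{lemma}\label{l:exit}
Let $m,n\ge0$, $\theta=\theta(m+1,n+1)$ and $\delta=|\mu-\theta|>0$. Put $q=Q^\mu(T_n\le m)$ if $\mu>\theta$, and $q=Q^\mu(T_n>m)$ if $\mu<\theta$. Then
\[
\EE q^{\delta/4}\le e^{-c(m+n+2)\delta^3},
\]
where $c$ depends only on $\rho$.
\end{lemma}

\begin{proof}
By transposition we may assume $\mu>\theta$. Let $\eta_k$ be $\Ga(a)$ variables and $\zeta_k$ be $\Ga(\rho-b)$ variables, all independent of each other and of $w$. Define
\[
Z^{\rm N}_a=\sum_{i\le m}Y_{i,n}\prod_{k=i+1}^{m+1}\eta_k^{-1},\qquad
Z^{\rm E}_b=\sum_{j\le n}Y_{m,j}\prod_{k=j+1}^{n+1}\zeta_k^{-1},\qquad Z(a,b)=Z_a^{\rm N}+Z_b^{\rm E}.
\]
By Theorem \ref{t:grsy}, $q$ has the law of $Z_\mu^{\rm N}/Z(\mu,\mu)$.

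When $a=b$ we may take $\eta_k=\eta^b_{k,n+1}$ and $\zeta_k=\zeta^b_{m+1,k}$. Then $Z(b,b)=1/h^b(m+1,n+1)$, and so $Z(b,b)\prod_k\eta_k=\prod_{j=1}^{n+1}(\zeta^b_{0,j})^{-1}$. Changing the parameter of the $\eta_k$ from $b$ to $a$ multiplies their joint density by $\prod_k\bigl(\eta_k^{a-b}\Gamma(b)/\Gamma(a)\bigr)$. It follows that
\[
\EE Z(a,b)^{a-b}=e^{\Upsilon(a)-\Upsilon(b)},\qquad \Upsilon(a)=(n+1)\log\Gamma(\rho-a)-(m+1)\log\Gamma(a).
\]

Take $a=\theta+\delta/2$. Lowering the parameter of the $\eta_k$ from $\mu$ to $a$ in a monotone coupling increases $Z^{\rm N}$. Hence $q$ is stochastically dominated by $Z_a^{\rm N}/Z(a,\mu)\le Z(a,\theta)/Z(a,\mu)$. The Cauchy--Schwarz inequality gives
\[
\EE q^{\delta/4}\le\exp\bigl\{-\tfrac12\bigl[\Upsilon(\mu)+\Upsilon(\theta)-2\Upsilon(a)\bigr]\bigr\}.
\]
We have $\Upsilon''(\theta)=0$ and $\Upsilon'''\ge|\Psi_2(\rho)|(m+n+2)$. So the bracket is at least $|\Psi_2(\rho)|(m+n+2)\delta^3/8$.
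\end{proof}

Let $\mu$ range over a compact subset of $(0,\rho)$. If $(m,n)$ is at distance $y\ge C$ from the ray through $\mathbf u_\mu$, then $\delta\ge cy/(m+n)$. Markov's inequality therefore gives, for $0\le y\le n$,
\begin{equation}\label{rowexit}
\PP\bigl\{Q^\mu(|T_n-\kappa_\mu n|>y)>Ce^{-cy^2/n}\bigr\}\le Ce^{-cy^3/n^2}.
\end{equation}
Put $\bar X_k=(X_k-k\mathbf u_\mu)\cdot e_1$. For $k=m+n+1$, the events $\{T_n\le m\}$ and $\{X_k\cdot e_1\le m\}$ coincide. Since $q\le1$ and $\delta<\rho$, Lemma \ref{l:exit} also gives, for all $y\ge0$,
\begin{equation}\label{onetime}
\EE Q^\mu(|\bar X_k|>y)\le Ce^{-cy^3/k^2}.
\end{equation}

\begin{lemma}\label{l:max}
For $k,L\ge1$ we have $\EE Q^\mu\bigl(\max_{j\le k}|\bar X_j|>Lk^{2/3}\bigr)\le Ce^{-cL^3}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $\max_j\bar X_j$, and we may take $k=2^p$. Put $y_l=Lk^{2/3}2^{-l/3}/5$ and $b_l=y_0+\dots+y_l\le Lk^{2/3}$. Let $A_l$ be the event that $\bar X_j\le b_l$ for all multiples $j\le k$ of $2^{p-l}$.

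Suppose $A_{l-1}$ holds and $A_l$ fails. Then $\bar X_j\le b_{l-1}$ and $\bar X_{j+2^{p-l}}>b_l$ for one of $2^{l-1}$ times $j$. By the Markov property and monotonicity, we may restart the chain at the rightmost site compatible with $\bar X_j\le b_{l-1}$. That site is nonrandom. By translation invariance and \eqref{onetime}, the averaged probability is at most $Ce^{-cL^32^l}$ for each $j$. Sum over $j$ and $1\le l\le p$, and bound $A_0^c$ by \eqref{onetime}.
\end{proof}

\subsection{Two moment bounds}

\begin{lemma}\label{l:mom}
In the setting of Section \ref{s:flow}, $\|\Sigma\|_2\le CK/\sigma$. Moreover, $\EE R_{\lfloor m/2\rfloor}^{-\gamma_0}\le C$ for some $\gamma_0>0$.
\end{lemma}

\begin{proof}
Let $\bar g$ be the average of $g_i$ over either ramp of $\phi$. It suffices to show that $\|\bar g-\lambda\|_2\le CK/\sigma$. Put $\bar v=(\bar m,n)$ and $z_i=(\bar m-1-i)e_1$. Rotating the rectangle by a half turn shows that $(g_i)_{i<\bar m}$ has the same law as $(\eta_{z_i+e_1,\bar v})_{i<\bar m}$. On the ramps, $z_i$ lies between $0$ and $4re_1$.

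Let $CK\le L\le c\sigma$ and $\mu^\pm=\lambda\pm L/\sigma$. Apply \eqref{rowexit} at the two extreme starting points and use monotonicity. Outside an event of probability $Ce^{-cL^3}$, both $Q_z^{\mu^+}(T_n<\bar m)$ and $Q_z^{\mu^-}(T_n>\bar m)$ are at most $1/\sigma$ for all these $z$. Then \eqref{sand}, translated to $z$, gives
\[
\eta^{\mu^-}_{z+e_1}-w_z/\sigma\le\eta_{z+e_1,\bar v}\le\eta^{\mu^+}_{z+e_1}+w_z/\sigma .
\]
Average over the ramp. Each of the three families $\eta^{\mu^-}$, $\eta^{\mu^+}$ and $w$ contributes an average of $r\ge c\sigma^2$ i.i.d.\ gamma variables. Such an average is within $L/\sigma$ of its mean outside an event of probability $2e^{-cL^2}$. Thus
\[
\PP(|\bar g-\lambda|>CL/\sigma)\le Ce^{-cL^2}\qquad\text{for }CK\le L\le c\sigma.
\]
Since $0\le g_i\le w_{i+1,n}$, the fourth moment of $\bar g$ is bounded. Integrating the tail bound proves the first claim.

For the second claim, put $m'=\lfloor m/2\rfloor$ and fix $\mu$ with $\kappa_\mu\le\kappa_\lambda/4$. Let $q=Q^\mu_{e_1}(T_n\le m')$. Then
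\[
R_{m'}\ge\sum_{i\le m'}Q^\mu(T_n=i)R_i=w_0\,Q^\mu(X_1=e_1,\ T_n\le m')=\eta^\mu q .
\]
By \eqref{rowexit}, $\PP(q<1/2)\le Ce^{-cn}$. The vertical path from $e_1$ gives $q\ge\prod_{j=0}^n(\zeta^\mu_{1,j+1}/w_{1,j})$. The numerators are i.i.d., as are the denominators, so the Cauchy--Schwarz inequality gives $\EE q^{-4\gamma_0}\le e^{C\gamma_0n}$ for small $\gamma_0$. Therefore
\[
\EE q^{-2\gamma_0}\le4^{\gamma_0}+Ce^{-cn/2+C\gamma_0n/2},
\]
which is bounded when $\gamma_0$ is small. Since $\EE(\eta^\mu)^{-2\gamma_0}<\infty$ for $2\gamma_0<\mu$, one more application of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} A.~Aggarwal and J.~Huang. Strong characterization for the Airy line ensemble. arXiv:2308.11908.
\bibitem{BBS} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen. Local stationarity of exponential last passage percolation. arXiv:2001.03961.
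\bibitem{BCD1} G.~Barraquand, I.~Corwin and E.~Dimitrov. Fluctuations of the log-gamma polymer free energy with general parameters and slopes. \emph{Probab. Theory Related Fields} 181 (2021).
\bibitem{BCD2} G.~Barraquand, I.~Corwin and E.~Dimitrov. Spatial tightness at the edge of Gibbsian line ensembles. arXiv:2101.03045.
\bibitem{BSS} R.~Basu, T.~Sepp\"al\"ainen and X.~Shen. Temporal correlation in the inverse-gamma polymer. arXiv:2305.11086.
\bibitem{BFS} E.~Bates, W.-T.~Fan and T.~Sepp\"al\"ainen. Intertwining the Busemann process of the directed polymer model. arXiv:2307.10531.
\bibitem{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014), 441--508.
\bibitem{COSZ} I.~Corwin, N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras. Tropical combinatorics and Whittaker functions. \emph{Duke Math. J.} 163 (2014).
\bibitem{DL} A.~De Luca and P.~Le Doussal. Crossing probability for directed polymers in random media: exact tail of the distribution. arXiv:1511.05387.
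\bibitem{DW} E.~Dimitrov and X.~Wu. Tightness of $(H,H^{RW})$-Gibbsian line ensembles. arXiv:2108.07484.
\bibitem{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. arXiv:2105.09402.
\bibitem{GRSY} N.~Georgiou, F.~Rassoul-Agha, T.~Sepp\"al\"ainen and A.~Yilmaz. Ratios of partition functions for the log-gamma polymer. \emph{Ann. Probab.} 43 (2015), 2282--2331.
\bibitem{JR} C.~Janjigian and F.~Rassoul-Agha. Busemann functions and Gibbs measures in directed polymer models on $\ZZ^2$. \emph{Ann. Probab.} 48 (2020).
\bibitem{KS} S.~Kochen and C.~Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.} 8 (1964).
\bibitem{LS} B.~Landon and P.~Sosoe. Upper tail bounds for stationary KPZ models. \emph{Comm. Math. Phys.} 401 (2023).
\bibitem{OSZ} N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras. Geometric RSK correspondence, Whittaker functions and symmetrized random polymers. \emph{Invent. Math.} 197 (2014).
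\bibitem{RSS} F.~Rassoul-Agha, T.~Sepp\"al\"ainen and X.~Shen. Coalescence and total-variation distance of semi-infinite inverse-gamma polymers. arXiv:2305.10265.
\bibitem{Sep} T.~Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40 (2012), 19--73.
\end{thebibliography}

\end{document}
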